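\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Neff}{N_{\rm eff}}

\begin{document}

\title{\Large\bf On the exact thermodynamic limits to the heat history of relic neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We find all final states of the photon and neutrino backgrounds that thermodynamics allows after electron--positron annihilation. The two components start in equilibrium and exchange heat only with each other. The neutrino interactions, the metric theory of gravity and the time dependence of the Newton and Fermi constants are arbitrary. If the electron mass never falls faster than the inverse scale factor, two explicit inequalities are necessary and sufficient for a final state to be attainable. They give the sharp bounds $\Neff\ge3$ and $T_\nu\ge1.945$~K, and show that the smallest possible number of relic neutrinos is $0.927$ of the textbook value. We also bound the effect of faster variations of the constants and of nonequilibrium initial states.
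\end{abstract}

\section*{\large Introduction}

A measured temperature tests a cosmological model only if we know which other models could have produced it. Two relic temperatures are now available: $2.7255\pm0.0006$~K for the cosmic microwave background (CMB), and the indirect value $1.96\pm0.02$~K for neutrinos \cite{Follin}. In their review of the thermal history, Bronnikov, Kalinin and Khruschov \cite{BKK} note that the second value agrees with theory. They also warn that such reconstructions normally use general relativity and the present values of the fundamental physical constants (FPCs), which might have been different in the past.

Here we determine how much of the neutrino prediction survives without these assumptions. Let
\begin{equation}\label{def}
 \Neff=\frac87\Big(\frac{11}{4}\Big)^{4/3}\frac{\rho_\nu}{\rho_\gamma},
 \qquad X=\frac{11}{9}\,\frac{n_\nu}{n_\gamma},
\end{equation}
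where the energy and number densities are taken after $e^\pm$ annihilation and include all neutrinos and antineutrinos. The textbook values are $\Neff=3$ and $X=1$, the latter meaning $n_\nu=336\ {\rm cm}^{-3}$ today. Under the conditions of Section 1 we describe the whole set of attainable photon temperatures and neutrino spectra, and prove that
$$
 \min\Neff=3,\qquad \min X=0.927\ldots
$$
If, in addition, $\Neff\le3.15$, then $311<n_\nu<384\ {\rm cm}^{-3}$.

Section 1 recalls earlier work and lists the assumptions. Section 2 proves a bound on the heat exchange between the plasma and the neutrinos. Section 3 finds the attainable final states. Section 4 derives the limits on the neutrino temperature, spectrum and abundance. Section 5 discusses the scope of the results and what remains open.

\section{\large Neutrino decoupling: earlier results and assumptions}

The ratio $T_\nu/T_\gamma=(4/11)^{1/3}$ goes back to Alpher, Follin and Herman \cite{AFH}. It follows from entropy conservation if neutrinos decouple suddenly before the pairs annihilate. Kinetic calculations in the Standard Model refine it to $\Neff=3.044$ \cite{AY,EJLS}, and Grohs et al.\ \cite{Grohs} have followed the accompanying entropy flow numerically. The calculation has been repeated for nonstandard interactions \cite{Mangano} and for other values of the FPCs \cite{Birrell,Howe,Garramone}. These studies either choose a collision term or assume a Fermi--Dirac spectrum. Most recently, Escudero, Ovchynnikov and Weiner \cite{EOW}, prompted by the CMB result $\Neff=2.81\pm0.12$, surveyed the mechanisms that can give $\Neff<3$. Their survey is the closest work to ours on this question, and it proceeds mechanism by mechanism.

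One might expect $\Neff\ge3$ to follow at once, since annihilation heats the plasma and heat flows from hot to cold. However, a nonthermal neutrino gas has no temperature, and the free energy of its spectrum can drive heat in either direction. Boyarsky et al.\ \cite{Boyarsky} showed that adding energetic neutrinos can even \emph{lower} $\Neff$. A general proof must therefore control the free energy that annihilation itself stores in the spectrum.

Less is known about the number of neutrinos. CMB data are insensitive to the shape of the spectrum, and fewer neutrinos with larger momenta would weaken the cosmological mass bound \cite{Alvey}. The Pauli principle gives only upper limits \cite{Bauer,Bondarenko}, while the observational lower limit quoted in \cite{Bauer} is about one fifth of the standard density. We know of no earlier lower bound valid for arbitrary number-changing interactions.

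We use two known ideas: the Gibbs variational principle, and the description of allowed transformations by energy and entropy alone (see, for example, \cite{SOF}). The new ingredient is Theorem 1, which limits the comoving energy gained during the expansion. Our assumptions are the following, with $\hbar=c=k_B=1$.

\paragraph{1.1. Space-time.}
The Universe is homogeneous and isotropic for $t_i\le t\le t_f$, with scale factor $a(t)$ in the metric to which matter couples. No gravitational field equation is used. Comoving energies $a^4\rho$ and entropies $a^3s$ are measured in units of $2\pi^2/45$.

\paragraph{1.2. The plasma.}
The electromagnetic plasma is in equilibrium at a temperature $T$, with negligible chemical potentials. We put $z=aT$ (not a redshift), with $z=1$ at $t_i$. Its comoving energy $U(S,t)$ is a $C^2$ function of its comoving entropy $S$ and of time, and
$$
 z(S,t)=\partial_SU,\qquad \partial_Sz>0,\qquad z\to0\ \ \text{as}\ \ S\to0 .
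$$
The explicit time dependence comes from $a(t)$ and the FPCs. During a last stage $t'\le t\le t_f$ the pairs are negligible, so that $S=2z^3$ and $U=\frac32z^4$. After $t_f$ the two backgrounds only redshift.

\paragraph{1.3. The neutrinos.}
The six neutrino and antineutrino states are effectively massless until $t_f$. They are described by an arbitrary $6\times6$ occupation matrix $0\le\varrho(p,t)\le1$, where $p$ is the comoving momentum. Their comoving energy $E$ and entropy $S_\nu$ are the phase-space integrals of $p\,{\rm tr}\varrho$ and $-{\rm tr}[\varrho\ln\varrho+(1-\varrho)\ln(1-\varrho)]$. For $\varrho=(e^p+1)^{-1}$ they equal $3g/4$ and $g$, where $g=21/4$. We denote by $\varepsilon$, $\sigma$ and $n$ the comoving energy, entropy and particle number divided by their values for this spectrum.

\paragraph{1.4. The first law.}
Heat is exchanged only between the plasma and the neutrinos. If $Q$ is the transfer rate per unit volume, then $d(a^4\rho_\nu)=a^4Q\,dt$ and $T\,d(a^3s)=-a^3Q\,dt$. Thus $\dot E=-z\dot S$, and the total comoving energy $W=U+E$ obeys
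\begin{equation}\label{first}
 \dot W=\partial_tU(S(t),t).
\end{equation}
This includes the work done on the plasma by varying FPCs. We take $S(t)$ and $E(t)$ continuous and piecewise $C^1$, so that $W$ is $C^1$.

\paragraph{1.5. The second law.}
The total entropy never falls below its initial value:
\begin{equation}\label{second}
 S(t)+S_\nu(t)\ge S_0\equiv S(t_i)+S_\nu(t_i).
\end{equation}
A history $(S(t),\varrho(t))$ satisfying (\ref{first}) and (\ref{second}) is called {\it admissible}. Every energy-conserving kinetic equation with an $H$-theorem produces admissible histories, whatever its couplings and their time dependence.

\paragraph{1.6. The variation of constants.}
Let $\gamma(t)\ge0$ be a continuous function such that
\begin{equation}\label{gamma}
 \partial_tz(S,t)\ge-\gamma(t)\quad\text{for }0<S<S_0,
 \qquad\text{and put}\quad \Gamma=\int_{t_i}^{t_f}\gamma\,dt .
\end{equation}
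Normally one can take $\Gamma=0$. Indeed, an ideal plasma has $S=z^3g_s(am_e/z)$, where $g_s$ is a decreasing function because the entropy of each mode decreases with its energy. At fixed $S$, therefore, $z$ grows with $am_e$. Hence $\Gamma=0$ whenever $\dot m_e/m_e\ge-\dot a/a$. The same argument applies to a plasma with several masses. The Newton and Fermi constants do not enter this condition.

\medskip
By the {\it standard start} we mean that at $t_i$ the neutrinos are in equilibrium with photons and relativistic $e^\pm$ pairs: $\varrho=(e^p+1)^{-1}$, $S=11/2$ and $S_0=43/4$.

\section{\large Heat exchange between the plasma and the neutrinos}

\paragraph{2.1. Spectra of maximal entropy.}
Let $F_k(\xi)=-{\rm Li}_k(-e^\xi)$, so that $F_k'=F_{k-1}$, and put
$$
 A(\xi)=\frac{F_3(\xi)}{F_3(0)},\qquad B(\xi)=\frac{F_4(\xi)}{F_4(0)},\qquad
 c_0=\frac{F_3(0)}{4F_4(0)}=\frac{135\,\zeta(3)}{7\pi^4}=0.2379914 .
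$$
The Fermi--Dirac spectrum $\varrho=(e^{p/w-\xi}+1)^{-1}$, with $w$ and $\xi$ common to all six states, has
\begin{equation}\label{FD}
 n=w^3A,\qquad \varepsilon=w^4B,\qquad \sigma=w^3(B-c_0\xi A).
\end{equation}
By concavity, the entropy of any $\varrho$ is at most that of its diagonal part. Each diagonal element $f$ obeys
$-f\ln f-(1-f)\ln(1-f)\le xf+\ln(1+e^{-x})$ for all real $x$. Taking $x=p/w-\xi$ and integrating, we get the Gibbs inequality
\begin{equation}\label{gibbs}
 \sigma\le\frac{3\varepsilon}{4w}-c_0\xi n+\frac{w^3}{4}B(\xi)
 \qquad(w>0,\ \xi\in\mathbb R),
\end{equation}
which is an equality for (\ref{FD}). The choice $\xi=0$, $w=\varepsilon^{1/4}$ gives $\sigma\le\varepsilon^{3/4}$.

\paragraph{2.2. The basic bound.}
For $0<S<S_0$ define
$$
 \Phi(S,t)=U(S,t)+\frac{3g}{4}\Big(\frac{S_0-S}{g}\Big)^{4/3}.
$$
By (\ref{second}) and $\sigma\le\varepsilon^{3/4}$, an admissible history satisfies
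\begin{equation}\label{well}
 \Phi(S(t),t)\le W(t)
\end{equation}
as long as $S(t)<S_0$. With a prime denoting $\partial_S$, we have
\begin{equation}\label{convex}
 \Phi'=z-\Big(\frac{S_0-S}{g}\Big)^{1/3},\qquad
 \Phi''\ge\kappa\equiv\tfrac13\,g^{-1/3}S_0^{-2/3}.
\end{equation}
So $S$ is confined like a particle of energy $W$ in a moving convex well. We assume $S_\nu(t_i)>0$ and introduce the initial right turning point
$$
 S_+=\sup\{S<S_0:\ \Phi(S,t_i)\le W(t_i)\}\ \ge\ S(t_i).
$$

\medskip\noindent
{\bf Theorem 1.} {\it Let $R(t)=S_++(2/\kappa)\int_{t_i}^t\gamma\,dt$, and suppose $R(t_f)<S_0$. Then every admissible history obeys}
\begin{equation}\label{main}
 S(t)\le R(t),\qquad W(t)\le\Phi(R(t),t),\qquad t_i\le t\le t_f .
\end{equation}

\noindent{\it Proof.}
Put $R_\delta=R+\delta\,(1+t-t_i)$, with $\delta>0$ so small that $R_\delta<S_0$, and let
$$
 P(t)=\Phi'(R_\delta(t),t),\qquad \Psi(t)=W(t)-\Phi(R_\delta(t),t).
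$$
The definition of $S_+$ and strict convexity give $P>0$, $\Psi<0$ and $S<R_\delta$ at $t_i$. By (\ref{gamma}) and (\ref{convex}),
$$
 \dot P=\Phi''\dot R_\delta+\partial_tz\ge(2\gamma+\kappa\delta)-\gamma>0,
$$
so $P>0$ at all times.

Suppose that $\Psi$ first vanishes at $t_1$; then $\dot\Psi(t_1)\ge0$. Before $t_1$ we cannot have $S=R_\delta$, since (\ref{well}) would give $\Psi\ge0$. Hence $d\equiv R_\delta(t_1)-S(t_1)\ge0$. At $t_1$, (\ref{well}) and (\ref{convex}) give
$$
 \Phi(R_\delta,t_1)=W\ge\Phi(S,t_1)\ge\Phi(R_\delta,t_1)-Pd+\tfrac12\kappa d^2,
$$
and therefore $d\le2P/\kappa$. Using (\ref{first}) and $\partial_t\Phi=\partial_tU$, we find at $t_1$
$$
 \dot\Psi=-\int_S^{R_\delta}\partial_tz(\tilde S,t_1)\,d\tilde S-P\dot R_\delta
 \le\gamma d-P\Big(\frac{2\gamma}{\kappa}+\delta\Big)\le-\delta P<0,
$$
a contradiction. Thus $\Psi<0$, and with it $S<R_\delta$, on the whole interval. Letting $\delta\to0$ proves (\ref{main}). \hfill$\square$

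\paragraph{2.3. The lower bound on $\Neff$.}
At $t_f$ we have $2z^3\le R$ and $g\varepsilon^{3/4}\ge S_\nu\ge S_0-R$. Since $\Neff=3\,(11/4)^{4/3}\varepsilon/z^4$, it follows that
\begin{equation}\label{floor}
 \Neff\ge3\left[\frac{22}{21}\,\frac{S_0-R}{R}\right]^{4/3},
 \qquad R=S_++\frac{2\Gamma}{\kappa}.
\end{equation}
If the initial state is in full equilibrium, then $\Phi'=0$ and $\Phi=W$ at $S(t_i)$, so $S_+=S(t_i)$. For the standard start $2/\kappa<50.8$, and (\ref{floor}) gives, for $\Gamma<0.1$,
\begin{equation}\label{floorG}
 \Neff\ge3\left(\frac{1-9.68\,\Gamma}{1+9.24\,\Gamma}\right)^{4/3}.
\end{equation}
In particular $\Neff\ge3$ when $\Gamma=0$, while $\Neff\le2.81$ requires $\Gamma>0.0025$.

\section{\large The possible outcomes of electron--positron annihilation}

From now on we take the standard start and $\Gamma=0$. A final state is a pair $(y,\varrho)$, where $y=(4/11)^{1/3}z(t_f)>0$ is the comoving photon temperature divided by its textbook value. Then
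\begin{equation}\label{obs}
 q\equiv\frac{\Neff}{3}=\frac{\varepsilon}{y^4},\qquad X=\frac{n}{y^3}.
\end{equation}
We need the textbook neutrino-to-photon ratios of entropy and energy,
$$
 b=\frac{21}{22},\qquad \beta=\frac{21}{8}\Big(\frac{4}{11}\Big)^{4/3}=0.6813220,
$$
and two functions that describe the shape of the spectrum (\ref{FD}):
$$
 \ell(\xi)=\frac{n}{\varepsilon^{3/4}}=\frac{A}{B^{3/4}},\qquad
 h(\xi)=\frac{\sigma}{\varepsilon^{3/4}}=B^{1/4}-c_0\xi\ell .
$$
For $f=(e^{p-\xi}+1)^{-1}$ one has $\int_0^\infty p^kf(1-f)\,dp=k!\,F_k$. The Cauchy--Schwarz inequality then gives $3F_3^2<4F_2F_4$, which means $\ell'>0$. Thus $\ell$ increases from $0$ to its value $\ell(\infty)=1.924$ for a filled Fermi sphere. Also $B'=4c_0A$, whence $h'=-c_0\xi\ell'$. So $h(0)=1$, and $h$ decreases strictly to $0$ as $\xi\to\pm\infty$.

\medskip\noindent
{\bf Theorem 2.} {\it Fix any expansion law and equation of state with $\Gamma=0$. A state $(y,\varrho)$ is the end of an admissible history with the standard start if and only if}
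\begin{align}
 y^4+\beta\varepsilon&\le1+\beta, \label{E}\\
 y^3+b\,\sigma&\ge1+b. \label{S}
\end{align}
{\it If $\varrho$ has the form (\ref{FD}), the history can be chosen so that the total entropy is nondecreasing at every moment.}

\medskip\noindent{\it Proof.}
Inequality (\ref{S}) is (\ref{second}) divided by $11/2$. Inequality (\ref{E}) is $W\le\Phi(11/2,t_f)$, given by Theorem 1, divided by $\frac32(11/4)^{4/3}$.

Conversely, let a target state obey (\ref{E}) and (\ref{S}), and let $W_*$ be its total energy. Any photon gas with $U\le W_*$ has
\begin{equation}\label{small}
 S\le\tfrac{11}{2}(1+\beta)^{3/4}<8.2<S_0 .
\end{equation}
Hence (\ref{well}) applies to the target, and $\min_S\Phi(S,t')\le W_*\le\Phi(11/2,t')$.

Let $S_m(t)$ be the minimum point of $\Phi(\cdot,t)$. By (\ref{convex}) it is unique, interior and $C^1$ in $t$. Up to a time $t_d\in[t_i,t']$, take $S=S_m$ and the spectrum (\ref{FD}) with $w=z$, $\xi=0$. Then $S+S_\nu=S_0$ and $\dot E=-z\dot S$. From $t_d$ to $t'$, keep $S$ and $\varrho$ constant. This history is admissible, and $W(t')=\Phi(S_m(t_d),t')$. As $t_d$ runs from $t_i$ to $t'$, this value passes continuously from $\Phi(11/2,t')$ to $\min_S\Phi(S,t')$. We choose $t_d$ so that $W(t')=W_*$.

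For $t\ge t'$ the first law only requires $W={\rm const}$. Interpolate $U$ and $\varrho$ linearly from their values at $t'$ to the target. The total entropy is concave in $(U,\varrho)$ and is at least $S_0$ at both ends, so (\ref{second}) holds throughout. This proves sufficiency.

If the target has the form (\ref{FD}), with parameter $\xi_*$, we replace the last step as follows. At $W=W_*$ the total entropy of a state (\ref{FD}) is
$$
 \Sigma(\varepsilon,\xi)=S(\varepsilon)+g\,\varepsilon^{3/4}h(\xi),
$$
where $S(\varepsilon)$ is the entropy of photons with energy $W_*-3g\varepsilon/4$. The function $\Sigma(\varepsilon,0)$ is concave, equals $S_0$ at $\varepsilon(t')$, and is at least $S_0$ at the target energy. It is therefore at least $S_0$ in between. By (\ref{small}) and the properties of $h$, the equation $\Sigma=S_0$ has a continuous solution $\xi(\varepsilon)$ on this segment, starting from $0$ and having the sign of $\xi_*$ (either sign if $\xi_*=0$). Follow it to the target energy, where $|\xi|\ge|\xi_*|$. Then lower $|\xi|$ to $|\xi_*|$ at fixed energy. The entropy is constant on the first leg and nondecreasing on the second. \hfill$\square$

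\medskip
Some restriction on $\Gamma$ is indispensable. Follow equilibrium until $S$ is slightly below $11/2$, stop the exchange, and return $am_e$ to its initial value. The state is now at the left turning point of the initial well. With $am_e$ held fixed, an isentropic path like the one above leads to the right turning point, where $S>11/2$ and the neutrinos are thermal with $S_\nu<g$. Expansion without further exchange then gives $\Neff<3$.

\section{\large The temperature and abundance of relic neutrinos}

The decimals below follow from the series $F_k(\xi)=\sum_{j\ge1}(-1)^{j+1}e^{j\xi}/j^k$ for $\xi\le0$, and from the Taylor series of $F_k$ at $0$ for small $\xi>0$.

\paragraph{4.1. The two temperatures.}
Define $T_\nu$ by $\rho_\nu=7\pi^2T_\nu^4/40$ at $t_f$, and continue it as $1/a$. Since $q\ge1$, today
$$
 T_\nu=(4/11)^{1/3}q^{1/4}\,T_{\rm CMB}\ge1.945\ {\rm K}.
$$
The value $q=1$ is attained when there is no heat exchange. Substituting $\varepsilon=qy^4$ and $\sigma\le\varepsilon^{3/4}$ in Theorem 2 gives the exact range of the photon temperature at given $\Neff$:
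\begin{equation}\label{lens}
 \frac{1+b}{1+b\,q^{3/4}}\ \le\ y^3\ \le\ \Big(\frac{1+\beta}{1+\beta q}\Big)^{3/4}.
\end{equation}
The lower edge contains the familiar curve of sudden decoupling \cite{Mangano}. The upper edge, which comes from Theorem 1, corresponds to heat exchange after annihilation is over.

This range is narrow. For $\Neff=3.034$ it gives $1.39908<z(t_f)<1.39942$, and the kinetic calculation for an ideal plasma finds $\Neff\simeq3.034$ and $z\simeq1.3991$ \cite{AY}. Annihilation dilutes the baryon-to-photon ratio by the factor $z^3$. Even at $\Neff=3.15$ this factor must lie between $2.700$ and $2.709$.

\paragraph{4.2. The spectrum and abundance at given $\Neff$.}
For given $q$ and a given value of $\sigma/\varepsilon^{3/4}$, condition (\ref{S}) is easiest to meet at the largest $y$ allowed by (\ref{E}). The two conditions are therefore compatible exactly when
\begin{equation}\label{K}
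 \frac{\sigma}{\varepsilon^{3/4}}\ \ge\ K(q)\equiv
 \frac{1}{b\,q^{3/4}}\left[(1+b)\Big(\frac{1+\beta q}{1+\beta}\Big)^{3/4}-1\right].
\end{equation}
Thus a measurement of the energy also limits the distortion of the spectrum. Its entropy can fall short of the thermal value at the same energy by at most the fraction $1-K(q)$.

Since $K>0$, the filled Fermi sphere is excluded. Every attainable spectrum then has $n/\varepsilon^{3/4}=\ell(\xi)$ for some finite $\xi$. Applying (\ref{gibbs}) with the spectrum (\ref{FD}) of the same $n$ and $\varepsilon$, we get $h(\xi)\ge\sigma/\varepsilon^{3/4}\ge K(q)$. Let $\xi_-\le0\le\xi_+$ be the roots of $h(\xi)=K(q)$. Since $X=q^{3/4}\ell(\xi)$,
\begin{equation}\label{range}
 q^{3/4}\ell(\xi_-)\le X\le q^{3/4}\ell(\xi_+).
\end{equation}
By Theorem 2, every value in this interval is attained.

As an example, take $\Neff\le3.15$, almost three standard deviations above the CMB value quoted in Section 1. The derivative of $bK$ with respect to $q^{-3/4}$ is
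$(1+b)(1+\beta)^{-3/4}(1+\beta q)^{-1/4}-1$, which is positive for $q<3$. Hence $K(q)\ge K(1.05)=0.99399$. Since $h(0.51)=0.99387$ and $\ell(0.51)=1.10108$, we obtain $X<1.143$, or $n_\nu<384\ {\rm cm}^{-3}$. The energy limit and the Pauli principle alone would allow any $X$ between $0$ and about $2.0$.

\paragraph{4.3. The smallest possible abundance.}
Removing neutrinos at fixed energy costs free energy. This can come only from heat taken from the plasma, but that heat raises the neutrino energy and lowers the number of photons. The competition produces a minimum of $X$ that needs no observational input. Put
$$
 w_*=\frac{1+1/\beta}{1+1/b}=1.205173,\qquad C=\frac{1+1/b}{w_*^3}=1.169772 .
$$

\medskip\noindent
{\bf Theorem 3.} {\it The minimum of $X$ over all admissible histories with the standard start and $\Gamma=0$ is
\begin{equation}\label{Xmin}
 X_{\min}=\max_{\theta>0}L(\theta),\qquad
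 L(\theta)=\frac{\beta^{-3/4}\,[C-B(-\theta)]^{1/4}-1/b}{c_0\,\theta}.
\end{equation}
It is attained by a history with nondecreasing entropy, and $0.9271<X_{\min}<0.9275$.}

\medskip\noindent{\it Proof.}
Take $w=w_*$ and $\xi=-\theta$ in (\ref{gibbs}), and write $B=B(-\theta)<1<C$. Insert $\varepsilon\le1+(1-y^4)/\beta$ and $\sigma\ge1+(1-y^3)/b$ from Theorem 2. The definitions of $w_*$ and $C$ give
$$
 c_0\theta n\ \ge\ \frac14\,w_*^3(C-B)+\frac34\,\frac{y^4}{\beta w_*}-\frac{y^3}{b}
 \ \ge\ y^3\Big[\beta^{-3/4}(C-B)^{1/4}-\frac1b\Big].
$$
The last step is the inequality $\frac14u+\frac34v\ge u^{1/4}v^{3/4}$. Thus $X\ge L(\theta)$ for all $\theta>0$.

Now consider the spectrum (\ref{FD}) with $w=w_*$ and $\xi=-\theta$, together with $y^4=\beta w_*^4(C-B)$. For this state (\ref{gibbs}) is an equality and $u=v$. Condition (\ref{E}) is an equality too, because $y^4+\beta\varepsilon=\beta w_*^4C=1+\beta$. The quantity $y^3+b\sigma$ equals $2.018$ at $\theta=0$ and tends to $(1+\beta)^{3/4}=1.477$ as $\theta\to\infty$. It therefore equals $1+b=1.955$ at some $\theta_*>0$. By Theorem 2 this state is attainable with nondecreasing entropy, and it has $X=L(\theta_*)$. This proves (\ref{Xmin}).

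For the numerical bounds take $e^{-\theta}=0.49$. Then $A=0.514253$, $B=0.502895$ and $c_0\theta=0.169771$, so $L=0.92718$. For the same $\theta$, $h(-\theta)=0.98831$ exceeds $K(1.104)=0.98826$. By (\ref{range}), the value $X=1.104^{3/4}\,\ell(-\theta)=0.92746$ is attained. \hfill$\square$

\medskip
The mean density of relic neutrinos today thus exceeds $311\ {\rm cm}^{-3}$. A single flavour or mass state can be depleted further, at the expense of the others. To bound it, use $\xi=-\theta$ for that neutrino and its antineutrino, and $\xi=0$ for the rest. In the first part of the proof, $B$ is then replaced by $(2+B)/3$ and $c_0\theta$ by $c_0\theta/3$. The choice $e^{-\theta}=0.1$ shows that each state keeps more than $0.30$ of its textbook abundance.

\section{\large Conclusion}

The relic neutrino prediction depends only weakly on the theory of gravity and on the FPCs. Given the standard start and $\Gamma=0$, the attainable states are exactly those obeying (\ref{E}) and (\ref{S}), and this set is the same for every expansion law. No neutrino interaction can then lower $\Neff$ below $3$ or reduce $n_\nu/n_\gamma$ by more than $7.3\%$.

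A confirmed value $\Neff<3$ would therefore require at least one of the following:
\begin{enumerate}
\item more plasma entropy than $11/2$ at the last moment of equilibrium;
\item the absence of such an equilibrium stage;
\item a further reservoir of energy, or a plasma out of equilibrium;
\item a period with $\gamma>0$, such as a decrease of $am_e$.
\end{enumerate}
The mechanisms surveyed in \cite{EOW} fall under the first three headings. Formula (\ref{floor}) limits the deficit in the first, second and fourth cases, provided $R<S_0$.

The results have three limitations. First, sharpness refers to the histories allowed by the two laws of thermodynamics; we do not claim that a realistic Lagrangian reaches $X_{\min}$, and (\ref{floorG}) is not claimed to be optimal for $\Gamma>0$. Second, the numbers use the ideal-gas value $S(t_i)=11/2$. Electromagnetic corrections lower it by about $0.25\%$, and Theorem 1 applies to the corrected equation of state as well. Third, $\Neff$ here is the density ratio (\ref{def}), whose inference from CMB data depends on the physics of recombination. Whether similar limits hold for that epoch, where varying FPCs have been invoked to explain the discrepant values of the Hubble constant, remains open.

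\end{document}
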